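\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand\Afr{{\mathfrak A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Rats{{\mathbf Q}}
\newcommand\AutQ{{\operatorname{Aut}(\Rats,<)}}
\newcommand\SymQ{{\operatorname{Sym}(\Rats)}}
\newcommand\QSS{{\operatorname{QSS}}}
\newcommand\SSt{{\operatorname{SS}}}
\newcommand\SpS{{\operatorname{SpS}}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Lo{{L^{\circ}}}

\begin{document}

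\title[Symmetric and spreadable states]{Symmetric and spreadable states on free product $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema, K\"ostler and Williams classified the quantum symmetric states on the universal free product of infinitely many copies of a unital $C^*$-algebra $A$. We remove the hypothesis of quantum symmetry and classify all symmetric states and, more generally, all spreadable states. The complete invariant is a chain of Hilbert spaces $K_n$ with representations of $A$ on the spaces $K_n\oplus K_{n+1}$. In the symmetric case the chain also carries actions of the finite symmetric groups. Forgetting these actions gives a new proof of the free de Finetti theorem and a parametrization of the quantum symmetric states by unconstrained data. We characterize the extreme points in all three cases and answer the two questions of Dykema, K\"ostler and Williams about tail $C^*$-algebras. Each of the three convex sets is the state space of a $C^*$-algebra. If $A\ne\Cpx$, then its extreme points are dense and it contains the state space of every separable unital $C^*$-algebra as a closed face. For separable $A\ne\Cpx$ it is independent of $A$ as a convex set, but not as a compact convex set.
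\end{abstract}

\maketitle

\section{Introduction}

A sequence of random variables is exchangeable if permuting it does not affect its law, and it is spreadable if passing to a subsequence does not. By the theorems of de Finetti and Ryll-Nardzewski~\cite{RN57}, each condition holds exactly for the mixtures of independent, identically distributed sequences. In the formulation of Hewitt and Savage~\cite{HS55}, this is a description of a compact convex set of measures. St\o rmer~\cite{St69} obtained the same description of the symmetric states on the infinite minimal tensor power of a unital $C^*$-algebra $A$: they correspond to the probability measures on the state space $S(A)$.

When the copies of $A$ are not required to commute, joint distributions are states on the universal unital free product $\Afr=*_1^\infty A$. Here there are three different sets,
\[
\QSS(A)\subseteq\SSt(A)\subseteq\SpS(A),
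\]
consisting of the quantum symmetric, the symmetric and the spreadable states (see \S\ref{sec:prelims}). K\"ostler and Speicher~\cite{KS09} proved that invariance under quantum permutations is equivalent to being identically distributed and free over the tail algebra, and Curran~\cite{C09} extended this to sequences of homomorphisms. Both papers assume a faithful state. Dykema, K\"ostler and Williams~\cite{DKW} removed this assumption. They classified $\QSS(A)$ in terms of amalgamated free products \cite[Theorem~7.3]{DKW} and found its extreme points \cite[Theorem~8.1]{DKW}. Dabrowski, Dykema and Mukherjee~\cite{DDM} then showed that the traces in $\QSS(A)$ form the Poulsen simplex whenever $A\ne\Cpx$ is separable and has a tracial state.

Less is known about the two larger sets. K\"ostler~\cite{K10} showed that, for faithful states, spreadability implies a factorization property over the tail algebra. For symmetric states, \cite{DKW} contains a conditional expectation onto the tail algebra and a partial characterization of the extreme points. Crismale and Fidaleo~\cite{CF15} studied ergodic properties of symmetric states and determined these states on several quotients of $\Afr$. Del Vecchio and Rossi~\cite{DR26} have recently studied tail algebras of spreadable states. To our knowledge, neither $\SSt(A)$ nor $\SpS(A)$ has been classified for any $A\ne\Cpx$.

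In this paper we classify both sets, for every unital $C^*$-algebra $A$. The classifying objects are called chains. A chain is a sequence of Hilbert spaces $K_0,K_1,\ldots$ together with representations of $A$ on the spaces $K_n\oplus K_{n+1}$. For a spreadable state there are $n+1$ arbitrary representations at the $n$-th step. For a symmetric state there is only one, which commutes with an action of $S_n$. For a quantum symmetric state there is one, and it is arbitrary. A unit vector in $K_0$ then determines a state by an explicit formula (\S\ref{sec:chains}). Our main result, Theorem~\ref{thm:descr}, says that every state of the given kind arises in this way from exactly one minimal chain.

The quantum symmetric case is deduced from the symmetric one by forgetting the group actions. In particular, we do not use the free de Finetti theorem, but obtain a new proof of it. The resulting description is also more explicit than that in~\cite{DKW}, where the invariant is a quintuple subject to generation, minimality and faithfulness conditions, one of which refers to the infinite free product itself. The only condition on a minimal chain is that its vector be cyclic.

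Several ingredients have antecedents. The Hilbert space decomposition in \S\ref{sec:GNS} can be read off from the classification of unitary representations due to Lieberman~\cite{Li72} for the infinite symmetric group and to Tsankov~\cite{T12} for $\AutQ$. We give a direct proof by taking weak limits of group elements. This method, and the idea of multiplying compressions to the space of fixed vectors, go back to the semigroup approach of Olshanski~\cite{O85}. Gu\c t\u a and Maassen~\cite{GM02} used Fock spaces built from representations of the groups $S_n$ to represent generalized Brownian motions, and symmetric chains act on spaces of the same type. Our construction in the quantum case is a version, with arbitrary multiplicity spaces, of the free product with infinitely many states of Cabanal-Duvillard and Ionescu~\cite{CI97}; see also~\cite{JL} for products defined by trees.

In \S\ref{sec:extreme} we show that each of the three sets is the state space of a $C^*$-algebra, which takes the place of $C(S(A))$ in St\o rmer's theorem. The extreme points correspond to the irreducible chains. This removes the additional hypothesis from the characterization of extreme symmetric states in \cite[Proposition~5.4.3]{DKW}. We also answer Questions 5.3.4 and 5.3.5 of~\cite{DKW}.

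Finally, in \S\ref{sec:convex} we look for a nontracial counterpart of the theorem of~\cite{DDM}. For $A\ne\Cpx$, each of our sets resembles the Poulsen simplex in having dense extreme points and a universality property. For separable $A\ne\Cpx$ they are all affinely isomorphic. However, they fall into uncountably many classes under affine homeomorphism, and $\QSS(A)$ detects whether $A$ has the lifting property. We do not know whether all separable algebras $A\ne\Cpx$ with the lifting property give the same compact convex set.

\section{Preliminaries and Definitions}
\label{sec:prelims}

Throughout, $A$ is a unital $C^*$-algebra, representations are unital and Hilbert spaces may be zero. We write $\lambda_i:A\to\Afr$ for the canonical maps, $\Afr_0$ for the $*$-algebra generated by their images and $\alpha$ for the shift, $\alpha\circ\lambda_i=\lambda_{i+1}$. A \emph{monomial} is an expression
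\[
x=\lambda_{i(1)}(a_1)\cdots\lambda_{i(m)}(a_m).
\]
Its set of indices is denoted by $\ind(x)$, and $g\cdot x$ is the result of applying a map $g$ to every index. We call $x$ \emph{noncrossing} if the partition $\ker i$ of $\{1,\ldots,m\}$ into the level sets of $i$ is noncrossing.

Let $A_s(k)$ be Wang's quantum permutation algebra~\cite{W98}. It is universal for a $k\times k$ matrix $(u_{ij})$ of projections in which every row and every column is a partition of unity.

\begin{defi}
A state $\psi$ on $\Afr$ is \emph{stationary} if $\psi\circ\alpha=\psi$. It is \emph{spreadable} if $\psi(g\cdot x)=\psi(x)$ for all monomials $x$ and all strictly increasing $g:\Nats\to\Nats$, and \emph{symmetric} if this holds for all permutations $g$. It is \emph{quantum symmetric} if, for all $k$, $m$ and $a_1,\ldots,a_m\in A$, the function $f(i)=\psi(\lambda_{i(1)}(a_1)\cdots\lambda_{i(m)}(a_m))$ on $\{1,\ldots,k\}^m$ satisfies
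\begin{equation}\label{eq:qs}
\sum_{j}u_{i(1)j(1)}\cdots u_{i(m)j(m)}\,f(j)=f(i)1\qquad\text{for all }i.
\end{equation}
The last three conditions define the weak$^*$-compact convex sets $\SpS(A)$, $\SSt(A)$ and $\QSS(A)$.
\end{defi}

\begin{lemma}\label{lem:nc}
Two quantum symmetric states that agree on all noncrossing monomials are equal.
\end{lemma}
\begin{proof}
By Banica's theorem (\cite{Ba99}, see also~\cite{BC07}), for $k\ge4$ every solution of~\eqref{eq:qs} has the form $f(i)=\sum_{\nu\le\ker i}c_\nu$, where $\nu$ runs over noncrossing partitions. Take $k\ge\max(m,4)$ and apply this to the difference of the two states. If $\nu$ were minimal with $c_\nu\ne0$, then $f(i)\ne0$ whenever $\ker i=\nu$, contrary to the hypothesis.
\end{proof}

It is useful to have room between the indices. Let $\Afr_\Rats$ be the free product of copies of $A$ indexed by the rationals. The value of a spreadable state $\psi$ on a monomial depends only on the elements $a_r$ and the relative order of the indices. So $\psi$ defines a positive functional on the algebraic free product over $\Rats$, and hence a state on $\Afr_\Rats$, which we also call $\psi$. It is invariant under the group $\AutQ$ of increasing bijections. If $\psi$ is symmetric, then it is invariant under the group $\SymQ$ of all bijections.

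\begin{defi}\label{def:chain}
We define three kinds of \emph{chain} on a sequence $(K_n)_{n\ge0}$ of Hilbert spaces.
\begin{enumerate}[(i)]
\item An \emph{ordered chain} consists of representations $\theta_{n,p}$ of $A$ on $K_n\oplus K_{n+1}$, for $0\le p\le n$.
\item A \emph{symmetric chain} consists of unitary representations $V_n$ of $S_n$ on $K_n$ and representations $\theta_n$ of $A$ on $K_n\oplus K_{n+1}$, such that $\theta_n(A)$ commutes with $V_n(\sigma)\oplus V_{n+1}(\sigma)$ for all $\sigma\in S_n\subseteq S_{n+1}$.
\item A \emph{plain chain} consists of representations $\theta_n$ of $A$ on $K_n\oplus K_{n+1}$.
\end{enumerate}
A chain is \emph{pointed} if a unit vector $\xi\in K_0$ is specified. Two pointed chains are \emph{equivalent} if there are unitaries $K_n\to K_n'$ that carry all the data of one to those of the other.
\end{defi}

Put $K=\bigoplus_nK_n$ and let $P_n$ be the projection onto $K_n$, which we call level $n$. We extend the operators in Definition~\ref{def:chain} by zero to $K$. The \emph{coefficients} of the chain are the operators $P_r\theta_n(a)P_s$, or $P_r\theta_{n,p}(a)P_s$, for $r,s\in\{n,n+1\}$, together with the $V_n(\sigma)$ in the symmetric case. They generate a $*$-algebra $\Cc$ that contains every $P_n$. Thus a closed $\Cc$-invariant subspace of $K$ is again a chain of the same kind.

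\begin{defi}
A pointed chain is \emph{minimal} if $\Cc\xi$ is dense in $K$. A chain is \emph{irreducible} if $\Cc$ acts irreducibly on $K$. A \emph{loop} is a formal product of coefficients, with matching levels, that begins and ends at level $0$.
\end{defi}

A loop can be evaluated in every chain of the relevant kind, and the values of the loops span $P_0\Cc P_0\subseteq B(K_0)$.

\section{Invariant states arising from chains}
\label{sec:chains}

In this section we construct a state from a pointed chain. The three constructions have the following common form. Let $\Gamma$ be either $\AutQ$ or $\SymQ$, and let $S$ always denote a finite subset of $\Rats$.

\begin{defi}\label{def:system}
A \emph{$\Gamma$-system} is a Hilbert space $H=\bigoplus_SH_S$ with a representation $\pi$ of $\Afr_\Rats$ and a unitary representation $U$ of $\Gamma$ such that, with $\pi_i=\pi\circ\lambda_i$,
\begin{enumerate}[(a)]
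\item $U_gH_S=H_{g(S)}$, and $U_g$ is the identity on $H_S$ if $g$ fixes $S$ pointwise,
\item $U_g\pi_i(a)U_g^*=\pi_{g(i)}(a)$ for all $g\in\Gamma$, $i\in\Rats$ and $a\in A$.
\end{enumerate}
We let $Q_j$ be the projection onto $\bigoplus_{S\not\ni j}H_S$, and we let $F(x)$ be the compression of $\pi(x)$ to $H_\emptyset$.
\end{defi}

We say that a sequence $(g_n)$ in $\Gamma$ \emph{releases} $j\in\Rats$ if $g_n(j)\ne j$ for all $n$, while every other rational is fixed by all but finitely many $g_n$. In this case $g_n(j)$ eventually leaves every finite set, and $(g_n^{-1})$ also releases $j$. Such sequences exist in $\AutQ$, even with $g_n(j)>j$: take $g_n$ supported in $(j-\frac1n,j+\frac1n)$.

\begin{lemma}\label{lem:local}
In a $\Gamma$-system, the following hold.
\begin{enumerate}[(i)]
\item If $(g_n)$ releases $j$, then $U_{g_n}\to Q_j$ in the weak operator topology.
\item If $i\ne j$, then $\pi_i(A)$ commutes with $Q_j$. Hence $H_S\oplus H_{S\cup\{i\}}$ is invariant under $\pi_i(A)$ whenever $i\notin S$.
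\item $F(g\cdot x)=F(x)$ for all $g\in\Gamma$ and all monomials $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j\notin S$, then $U_{g_n}$ is eventually the identity on $H_S$. If $j\in S$, then $g_n(S)$ is eventually different from any given set. This proves (i). For $i\ne j$, the unitary $U_{g_n}$ eventually commutes with $\pi_i(A)$, so $Q_j$ does too. Since $H_S\oplus H_{S\cup\{i\}}$ is a joint eigenspace of the $Q_j$ with $j\ne i$, we get (ii). Finally, (iii) holds because $U_g$ is the identity on $H_\emptyset$.
\end{proof}

We now associate a system with $H_\emptyset=K_0$ to every chain.

For an \emph{ordered chain}, let $H_S$ be a copy of $K_{|S|}$, and let $U_g:H_S\to H_{g(S)}$ be the identification of copies. For $i\notin S$, let $\pi_i$ act on $H_S\oplus H_{S\cup\{i\}}$ as $\theta_{n,p}$, where $n=|S|$ and $p=|\{j\in S: j<i\}|$. This is an $\AutQ$-system.

For a \emph{symmetric chain} and $|S|=n$, let $H_S$ be a Hilbert space equipped with unitaries $J_w:K_n\to H_S$, one for each enumeration $w:\{1,\ldots,n\}\to S$, such that $J_{w\circ\sigma}=J_wV_n(\sigma)$. We think of $w$ as a word, and for $i\notin S$ we write $wi$ for the word with $i$ appended. Define
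\begin{equation}\label{eq:action}
U_gJ_w=J_{g\circ w},\qquad \pi_i(a)(J_w\oplus J_{wi})=(J_w\oplus J_{wi})\theta_n(a).
\end{equation}
The commutation condition in Definition~\ref{def:chain} says that $\pi_i$ does not depend on the enumeration. This is a $\SymQ$-system.

For a \emph{plain chain}, let $W$ be the set of finite words in the alphabet $\Rats$, including the empty word, in which adjacent letters are distinct. Let $H=\bigoplus_{w\in W}K_{|w|}$, let $J_w$ be the inclusion of the summand indexed by $w$, and let $H_S$ be the sum over the words whose set of letters is $S$. Define $U_g$ and $\pi_i$ by~\eqref{eq:action}, where in the second formula $w$ is any word of length $n$ in $W$ that does not end in $i$. The pairs $\{w,wi\}$ partition $W$, so this too is a $\SymQ$-system.

In each case, the \emph{state of the pointed chain} is
\begin{equation}\label{eq:state}
\psi(x)=\langle F(x)\xi,\xi\rangle\qquad(x\in\Afr).
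\end{equation}

\begin{prop}\label{prop:invariant}
The state of a pointed ordered, symmetric or plain chain is, respectively, spreadable, symmetric or quantum symmetric.
\end{prop}
\begin{proof}
The first two cases follow from Lemma~\ref{lem:local}(iii). For a plain chain, fix $k$ and consider only words of $W$ with letters in $\{1,\ldots,k\}$. Let $H'$ be the algebraic sum of the corresponding summands. For two such words of length $n$, put $u_{vw}=u_{v_nw_n}\cdots u_{v_1w_1}$. Define a linear map $T$ on the algebraic tensor product $A_s(k)\otimes H'$ by
\[
T(r\otimes J_v\zeta)=\sum_{|w|=|v|}u_{vw}r\otimes J_w\zeta.
\]
Suppose that $v$ has length $n$ and does not end in $i$. Then $u_{ij}u_{vw}=0$ if $w$ ends in $j$. Since $\sum_ju_{ij}=1$, for $\zeta\in K_n\oplus K_{n+1}$ we get
\[
T\big(r\otimes(J_v\oplus J_{vi})\zeta\big)=\sum_{w,j:\ wj\in W}u_{ij}u_{vw}r\otimes(J_w\oplus J_{wj})\zeta.
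\]
Let $\tilde\pi_i=\sum_ju_{ij}\otimes\pi_j$. Because $u_{ij'}u_{ij}=\delta_{jj'}u_{ij}$, the effect of $\tilde\pi_i(a)$ on the right hand side is to replace $\zeta$ by $\theta_n(a)\zeta$. Hence $\tilde\pi_i(a)T=T(1\otimes\pi_i(a))$. Moreover, $T$ fixes $1\otimes\xi$ and never changes the component at the empty word. So the component of $\tilde\pi_{i(1)}(a_1)\cdots\tilde\pi_{i(m)}(a_m)(1\otimes\xi)$ at the empty word is $1\otimes F(x)\xi$, where $x$ is the corresponding monomial. Taking the inner product with $\xi$ gives~\eqref{eq:qs}.
\end{proof}

\begin{example}\label{ex:basic}
(a) Let $\gamma$ be the GNS representation of $\phi\in S(A)$ on $L=\Cpx\oplus\Lo$. Take $K_n=(\Lo)^{\otimes n}$, and take $\theta_n=1\otimes\gamma$ on $K_n\oplus K_{n+1}=K_n\otimes L$. The state of this plain chain is the free product state $*_1^\infty\phi$. If $V_n$ permutes the tensor factors, then we get a symmetric chain, and its state is the tensor product state.

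(b) Let $A=M_2(\Cpx)$ and $K_n=\Cpx$. Let $\theta_n$ be the identity representation and $V_n$ the sign. This symmetric chain gives the fermionic Fock representation and its vacuum state.
\end{example}

The next lemma will allow us to recover a chain from its state.

\begin{lemma}\label{lem:loops}
Fix one of the three kinds of chain.
\begin{enumerate}[(i)]
\item For every $x\in\Afr_0$ there is a linear combination of loops whose value in every chain is $F(x)$.
\item For every loop $z$ there is $x_z\in\Afr_0$ such that the value of $z$ in every chain is $F(x_z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the factors of a monomial to a vector in $H_\emptyset$ one at a time, and split each of them into its corners. In the symmetric case, when $\pi_i(a)$ meets a vector $J_w\zeta$ with $i$ occurring in $w$, first use some $V_n(\sigma)$ to bring $i$ to the end of the word.

For (ii), let $J_n:K_n\to H$ be the isometry $J_{(1,\ldots,n)}$ or, in the ordered case, the identification with $H_{\{1,\ldots,n\}}$. For each coefficient $y$ from level $s$ to level $r$ we have $J_ry=ZJ_s$, where $Z$ is a polynomial in the operators $\pi_i(a)$, $Q_i$ and $U_g$ whose form does not depend on the chain. Indeed, for a corner of $\theta_n(a)$ we take $Q_{n+1}\pi_{n+1}(a)$ or $(1-Q_{n+1})\pi_{n+1}(a)$, and for $V_n(\sigma)$ we take $U_\sigma$. For a corner of $\theta_{n,p}(a)$ we use the index $i=p+\frac12$ instead of $n+1$. In that case we choose $g\in\AutQ$ carrying $\{1,\ldots,n\}\cup\{i\}$ onto $\{1,\ldots,n+1\}$, and we multiply by $U_g$ on the left if $r=n+1$ and by $U_g^*$ on the right if $s=n+1$.

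Thus $z$ is the compression to $H_\emptyset$ of such a polynomial. Using Definition~\ref{def:system}(b) and $U_gQ_jU_g^*=Q_{g(j)}$, we move all the $U_g$ to the right, where they act trivially. We are left with compressions of products of operators $\pi_i(a)$ and $Q_j$.

Consider one such product $Z_1Q_jZ_2$. Let $(g_n)$ in $\AutQ$ release $j$, with $g_n(j)>j$. By Lemma~\ref{lem:local}(i), the compression of $Z_1Q_jZ_2$ is the weak limit of the compressions of $Z_1U_{g_n}Z_2U_{g_n}^*$. For large $n$, the operator $U_{g_n}Z_2U_{g_n}^*$ is $Z_2$ with $j$ replaced by $g_n(j)$, and no index of $Z_1$ or $Z_2$ lies in $(j,g_n(j)]$. The relative order of all the indices is then independent of $n$, and hence so is the compression. This removes one projection, in a way that depends only on the indices. After removing all of them, we use Lemma~\ref{lem:local}(iii) to move the indices into $\Nats$.
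\end{proof}

\section{The GNS representation of a spreadable state}
\label{sec:GNS}

Let $\psi$ be a $\Gamma$-invariant state on $\Afr_\Rats$ and let $(H,\pi,\Omega)$ be its GNS triple. Define unitaries $U_g$ by $U_g\pi(x)\Omega=\pi(g\cdot x)\Omega$. They satisfy Definition~\ref{def:system}(b).

\begin{thm}\label{thm:GNS}
There is a decomposition $H=\bigoplus_SH_S$, with $\Omega\in H_\emptyset$, that makes $(H,\pi,U)$ a $\Gamma$-system.
\end{thm}

We will define the projections $Q_j$ by the formula in Lemma~\ref{lem:local}(i). The first lemma shows that it does not matter on which side an index is released.

\begin{lemma}\label{lem:mean}
Let $x$ be a monomial and let $j\in\ind(x)$. Let $I$ be the orbit of $j$ under the subgroup of $\Gamma$ that fixes the other indices of $x$. For $t\in I$, let $\eta_t=\pi(x_t)\Omega$, where $x_t$ is $x$ with $j$ replaced by $t$. Then there is $\bar\eta\in H$ such that $\eta_{t_n}\to\bar\eta$ weakly, for every sequence $(t_n)$ in $I$ that eventually leaves each finite set.
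\end{lemma}
\begin{proof}
The set $I$ is an open interval of $\Rats$ or a cofinite set. By invariance, there are constants $r$ and $c$ with $\|\eta_t\|^2=r$ and $\langle\eta_s,\eta_t\rangle=c$ for all $s<t$. The average of $N$ of these vectors has squared norm $\operatorname{Re}c+(r-\operatorname{Re}c)/N$. If one set of $N$ indices lies entirely below another, then the two averages have inner product $c$. Letting $N\to\infty$ in the Cauchy--Schwarz inequality gives $|c|\le\operatorname{Re}c$. So $c$ is real, and $\langle\eta_s,\eta_t\rangle=c$ for all $s\ne t$.

Every weak cluster point of the bounded sequence $(\eta_{t_n})$ therefore lies in the closed span of the $\eta_s$ and has inner product $c$ with each of them. Only one vector has these properties.
\end{proof}

\begin{lemma}\label{lem:Q}
There are commuting projections $Q_j$ ($j\in\Rats$) such that $U_{g_n}\to Q_j$ weakly whenever $(g_n)$ releases $j$. They satisfy $U_gQ_jU_g^*=Q_{g(j)}$, and $Q_j$ fixes $\pi(x)\Omega$ if $j\notin\ind(x)$.
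\end{lemma}
\begin{proof}
If $j\notin\ind(x)$, then $U_{g_n}$ eventually fixes $\pi(x)\Omega$. If $j\in\ind(x)$, then eventually $U_{g_n}\pi(x)\Omega=\eta_{g_n(j)}$, which tends weakly to $\bar\eta$. So the limit $Q_j$ exists and does not depend on the sequence. Considering $(g_n^{-1})$ and $(gg_ng^{-1})$ gives $Q_j^*=Q_j$ and $U_gQ_jU_g^*=Q_{g(j)}$. The operator $Q_j$ fixes $\eta_t$ for $t\ne j$, so it fixes $\bar\eta$. Hence $Q_j^2=Q_j$. For $i\ne j$, the projection $Q_i$ commutes with $U_{g_n}$ for large $n$, and so with $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GNS}]
Let $H_S$ be the range of $\prod_{j\in S}(1-Q_j)\prod_{j\notin S}Q_j$. These subspaces are mutually orthogonal, $U_gH_S=H_{g(S)}$ and $\Omega\in H_\emptyset$. They span $H$, because $\pi(x)\Omega$ lies in the sum of those $H_S$ with $S\subseteq\ind(x)$.

Let $g$ fix $S$ pointwise and put $P=\prod_{j\notin S}Q_j$. It remains to show that $U_gP=P$. In the setting of Lemma~\ref{lem:mean} we have $Q_t\eta_t=\bar\eta$ for every $t\in I$, so $P\eta_t=P\bar\eta$ for all $t\in I\setminus S$. Thus $P\pi(x)\Omega$ does not change when one index outside $S$ is moved, within its set $I$, to another point outside $S$.

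One can pass from $x$ to $g\cdot x$ by finitely many such moves. If $\Gamma=\AutQ$, first send $t$ to $g(t)$ for the indices with $g(t)>t$, in decreasing order, and then for those with $g(t)<t$, in increasing order. If $\Gamma=\SymQ$, first send the indices outside $S$ to unused points, and then to their destinations. Hence $PU_g=P$. Applying this to $g^{-1}$ and taking adjoints completes the proof.
\end{proof}

\section{Description of spreadable, symmetric and quantum symmetric states}
\label{sec:descr}

Two more steps are needed before we can state the classification.

\begin{prop}\label{prop:systems}
Every $\AutQ$-system is isomorphic to the system of an ordered chain. Every $\SymQ$-system is isomorphic to the system of a symmetric chain.
\end{prop}
\begin{proof}
Put $K_n=H_{\{1,\ldots,n\}}$. By Definition~\ref{def:system}(a), the restriction of $U_g$ to $K_n$ depends only on the restriction of $g$ to $\{1,\ldots,n\}$.

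For $\Gamma=\AutQ$, this identifies each $H_S$ canonically with $K_{|S|}$. By Lemma~\ref{lem:local}(ii), for $i\notin S$ we may restrict $\pi_i$ to $H_S\oplus H_{S\cup\{i\}}$. By Definition~\ref{def:system}(b), the resulting representation on $K_{|S|}\oplus K_{|S|+1}$ depends only on the orbit of the pair $(S,i)$. This orbit is determined by $n=|S|$ and $p=|\{j\in S:j<i\}|$, and we call the representation $\theta_{n,p}$.

For $\Gamma=\SymQ$, let $V_n(\sigma)$ be the restriction of $U_\sigma$ to $K_n$. Let $J_w$ be the restriction of $U_g$ to $K_n$, for any $g$ extending $w$. Let $\theta_n$ be the restriction of $\pi_{n+1}$ to $K_n\oplus K_{n+1}$. Definition~\ref{def:system}(b) shows that $\theta_n$ commutes with the action of $S_n$ and that \eqref{eq:action} holds.
\end{proof}

\begin{prop}\label{prop:forget}
The state of a pointed symmetric chain agrees on all noncrossing monomials with the state of the plain chain obtained by forgetting the $V_n$.
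\end{prop}
\begin{proof}
Work in either of the two systems. For a monomial $y$, put $Q_y=\prod_{j\in\ind(y)}Q_j$. Let $w$ be a word of $n$ distinct letters, none of them in $\ind(y)$. Then
\[
Q_y\pi(y)J_w=J_wF_n(y)
\]
for some operator $F_n(y)$ on $K_n$. For the symmetric chain, this follows from Lemma~\ref{lem:local}(ii). For the plain chain, it holds because $\pi(y)$ maps the range of $J_w$ into the sum of the ranges of the $J_{wv}$, where $v$ is a word in $\ind(y)$. By covariance under $\SymQ$, the operator $F_n(y)$ does not depend on $w$. Also $F_0=F$.

We show by induction on the length of a noncrossing monomial $y$ that, for all $n$, the operator $F_n(y)$ is the same in the two systems. Suppose that the first and last indices of $y$ differ. Cutting after the last occurrence of the first index gives $y=y'y''$, with $\ind(y')$ and $\ind(y'')$ disjoint. By Lemma~\ref{lem:local}(ii), $Q_y\pi(y)=Q_{y'}\pi(y')Q_{y''}\pi(y'')$. Hence $F_n(y)=F_n(y')F_n(y'')$.

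Otherwise,
\[
y=\lambda_i(a_0)\,y_1\,\lambda_i(a_1)\cdots y_r\,\lambda_i(a_r),
\]
where $r\ge0$ and the $y_s$ are noncrossing monomials, possibly empty, whose index sets are pairwise disjoint and do not contain $i$. Then
\[
Q_y\pi(y)=Q_i\pi_i(a_0)\,Q_{y_1}\pi(y_1)\,\pi_i(a_1)\cdots Q_{y_r}\pi(y_r)\,\pi_i(a_r).
\]
By~\eqref{eq:action}, in both systems $F_n(y)$ is the compression to $K_n$ of
\[
\theta_n(a_0)\big(F_n(y_1)\oplus F_{n+1}(y_1)\big)\theta_n(a_1)\cdots\big(F_n(y_r)\oplus F_{n+1}(y_r)\big)\theta_n(a_r).
\]
In either case the induction hypothesis applies.
\end{proof}

We come to the main theorem.

\begin{thm}\label{thm:descr}
Let $A$ be any unital $C^*$-algebra. Formula~\eqref{eq:state} defines bijections
\begin{align*}
\{\text{minimal pointed ordered chains}\}/\text{equivalence}&\longrightarrow\SpS(A),\\
\{\text{minimal pointed symmetric chains}\}/\text{equivalence}&\longrightarrow\SSt(A),\\
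\{\text{minimal pointed plain chains}\}/\text{equivalence}&\longrightarrow\QSS(A).
\end{align*}
\end{thm}
\begin{proof}
The maps are well defined by Proposition~\ref{prop:invariant}.

Let $y$ and $y'$ be formal products of coefficients, with matching levels, that start at level $0$. If they end at different levels, then $\langle y\xi,y'\xi\rangle=0$. Otherwise $z=y'^*y$ is a loop, and $\langle y\xi,y'\xi\rangle=\psi(x_z)$ by Lemma~\ref{lem:loops}(ii). So if two minimal pointed chains have the same state, then $y\xi\mapsto y\xi'$ extends to a unitary that intertwines all the coefficients. This proves injectivity.

For surjectivity it suffices to find any pointed chain with the given state, since by Lemma~\ref{lem:loops}(i) we may then restrict to the closure of $\Cc\xi$. For spreadable and symmetric states, Theorem~\ref{thm:GNS} and Proposition~\ref{prop:systems} provide one.

Let $\psi$ be quantum symmetric. Then it is symmetric, so it is the state of a pointed symmetric chain. Let $\psi'$ be the state of the underlying plain chain. It is quantum symmetric by Proposition~\ref{prop:invariant}, and it agrees with $\psi$ on noncrossing monomials by Proposition~\ref{prop:forget}. By Lemma~\ref{lem:nc}, $\psi'=\psi$.
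\end{proof}

The last paragraph of the proof also gives the following.

\begin{cor}
For every symmetric state there is exactly one quantum symmetric state with the same values on noncrossing monomials.
\end{cor}

\begin{remark}
The theorem contains the representation of quantum symmetric states by amalgamated free products. Extend a plain chain to all integers $n$ by taking $K_n$, for $n<0$, to be a fixed Hilbert space of sufficiently large infinite dimension, and choosing the new $\theta_n$ arbitrarily. Put $\hat K=\bigoplus_{n\in\mathbf Z}K_n$. Then $\theta=\bigoplus_n\theta_n$ is a representation of $A$ on $\hat K\oplus\hat K$.

Let $D=B(\hat K)$, embedded diagonally in $B=M_2(D)$, and let $E:B\to D$ be the upper left entry. The amalgamated free product of copies of $(B,E)$ acts on $\hat K\otimes\ell^2(W)$, with the $i$-th copy of $B$ acting on each pair of summands $\{w,wi\}$. The subspace $\bigoplus_wK_{|w|}$ is invariant under the copies of $\theta(A)$, which act on it by~\eqref{eq:action}. So every quantum symmetric state comes from an amalgamated free product, and one may always take $B=M_2(D)$.
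\end{remark}

\begin{remark}
One might hope to describe every symmetric state by a single representation of $A$ on a space $K\otimes L$, letting $\lambda_i(A)$ act on $K$ and the $i$-th copy of $L$ in $K\otimes L^{\otimes\infty}$, with the vector $\Omega=\xi\otimes f^{\otimes\infty}$. This is impossible already for Example~\ref{ex:basic}(b).

To see this, let $s_i$ be the image of $\lambda_i\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$ in such a model. These unitaries anticommute on the cyclic subspace of $\Omega$, so $s_n\cdots s_1\Omega$ is antisymmetric in the first $n$ copies of $L$. Its reduced density matrix on the first copy therefore has norm at most $1/n$. But this density matrix does not depend on $n$, because $s_2,\ldots,s_n$ do not act on that copy.
\end{remark}

\section{Extreme states and tail algebras}
\label{sec:extreme}

\subsection{The $C^*$-algebra of loops}

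Fix a kind of chain, and let $X(A)$ be the corresponding set $\SpS(A)$, $\SSt(A)$ or $\QSS(A)$. The \emph{universal chain} is the direct sum of the minimal chains of all elements of $X(A)$. Let $F^u$ be its map $F$, and let $\Dc(A)$ be the norm closure of $P_0\Cc P_0$ in this chain. This is a unital $C^*$-algebra, and by Lemma~\ref{lem:loops} it is the closure of $F^u(\Afr_0)$. In particular, it is separable if $A$ is. When the kind matters, we write $\Dc_{\mathrm{sp}}(A)$, $\Dc_{\mathrm s}(A)$ or $\Dc_{\mathrm q}(A)$.

In an arbitrary chain, every unit vector of $K_0$ generates a minimal pointed chain, which is equivalent to a summand of the universal one. Therefore \emph{evaluation of loops in any chain extends to a representation of $\Dc(A)$ on $K_0$}, and this representation sends $F^u(x)$ to $F(x)$.

\begin{thm}\label{thm:statespace}
The map $\rho\mapsto\rho\circ F^u$ is an affine homeomorphism from $S(\Dc(A))$ onto $X(A)$. The inclusions $\QSS(A)\subseteq\SSt(A)\subseteq\SpS(A)$ are induced by surjective $*$-homomorphisms
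\[
\Dc_{\mathrm{sp}}(A)\to\Dc_{\mathrm s}(A)\to\Dc_{\mathrm q}(A).
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:invariant}, the vector states of $\Dc(A)$ are sent into $X(A)$. Their convex hull is weak$^*$-dense in $S(\Dc(A))$, so all states are sent into $X(A)$. The map is onto by construction, and it is injective because $F^u$ has dense range. Being continuous, it is a homeomorphism.

The system of the universal plain chain is a $\SymQ$-system, so by Proposition~\ref{prop:systems} it is the system of a symmetric chain. The associated representation of $\Dc_{\mathrm s}(A)$ sends $F^u_{\mathrm s}(x)$ to $F^u_{\mathrm q}(x)$. The other homomorphism is obtained in the same way, since every $\SymQ$-system is an $\AutQ$-system.
\end{proof}

\begin{thm}\label{thm:extreme}
The set $X(A)$ is a face of the set of stationary states. For $\psi\in X(A)$, the following are equivalent:
\begin{enumerate}[(i)]
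\item the minimal chain of $\psi$ is irreducible,
\item $\psi$ is an extreme point of $X(A)$,
\item $\psi$ is an extreme point of the set of stationary states.
\end{enumerate}
\end{thm}
\begin{proof}
Work in the system of the minimal chain of $\psi$. Let $g(t)=t+1$. The powers $U_g^n$ tend weakly to the projection onto $H_\emptyset$. Suppose that $\psi'$ is a stationary state dominated by a multiple of $\psi$. Then $\psi'=\langle\pi(\cdot)\xi,\eta\rangle$ for some $\eta\in H$, and
\[
\psi'(x)=\psi'(\alpha^n(x))=\langle U_g^n\pi(x)\xi,\eta\rangle\longrightarrow\langle F(x)\xi,\eta\rangle.
\]
By polarization and Proposition~\ref{prop:invariant}, $\psi'$ is a linear combination of elements of $X(A)$. Since $X(A)$ is defined among the states by linear equations, $\psi'\in X(A)$. So $X(A)$ is a face, and (ii) and (iii) are equivalent.

Write $\psi=\rho\circ F^u$. By minimality, the representation of $\Dc(A)$ on $K_0$ is the GNS representation of $\rho$. So (ii) holds if and only if $P_0\Cc P_0$ is irreducible on $K_0$. If $\Cc$ is irreducible, then so is this corner. Conversely, if the corner is irreducible, then an operator commuting with $\Cc$ is a scalar on $K_0$. It is then a scalar on $K$, because $\xi$ is cyclic.
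\end{proof}

\subsection{The tail algebra of a symmetric state}

Let $\psi\in\SSt(A)$, let $\pi_\psi$ be its GNS representation of $\Afr$, and let $\hat\psi$ be the corresponding vector state. The \emph{tail algebra} is
\[
\Tc_\psi=\bigcap_{N\ge1}W^*\Big(\bigcup_{i\ge N}\pi_\psi(\lambda_i(A))\Big).
\]
By \cite[Theorem~5.1.10]{DKW}, for $x\in\Afr$ the weak operator limit
\[
\Phi(x)=\lim_{n\to\infty}\pi_\psi(\alpha^n(x))
\]
exists and satisfies $\|\Phi(x)\|\le\|\pi_\psi(x)\|$. The \emph{tail $C^*$-algebra} $D_\psi$ is defined in \cite[Definition~5.3.1]{DKW}. All we need to know about it is that it is a $C^*$-algebra with $\Phi(\Afr_0)\subseteq D_\psi\subseteq\Tc_\psi$.

Part (i) of the next theorem answers \cite[Question~5.3.5]{DKW}. The ``if'' direction of (ii) is in \cite[Proposition~5.4.3]{DKW}, where the converse is proved under the assumption $D_\psi\subseteq\pi_\psi(\Afr)$.

\begin{thm}\label{thm:tail}
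Let $\psi$ be any symmetric state. Then
\begin{enumerate}[(i)]
\item $D_\psi$ generates $\Tc_\psi$ as a von Neumann algebra,
\item $\psi$ is an extreme point of $\SSt(A)$ if and only if the restriction of $\hat\psi$ to $D_\psi$ is pure.
\end{enumerate}
\end{thm}
\begin{proof}
Realize $\pi_\psi$ on the closure of $\pi(\Afr)\xi$, in the system of the minimal symmetric chain of $\psi$.

We first show that $\Phi(\Afr_0)$ is weakly dense in $\Tc_\psi$, adapting the proof of \cite[Proposition~4.2]{DKW}. Let $d\in\Tc_\psi$, and let $v_1,\ldots,v_r\in\Afr_0$ involve only indices less than $N$. By Kaplansky's theorem, there is $y\in\Afr_0$, involving only indices at least $N$, such that $\|\pi_\psi(y)\|\le\|d\|$ and the matrix coefficients of $\pi_\psi(y)$ between the vectors $\pi(v_s)\xi$ are as close as we like to those of $d$. By symmetry, $\psi(v_s^*\alpha^n(y)v_t)$ does not depend on $n$. So $\Phi(y)$ has the same matrix coefficients between these vectors as $\pi_\psi(y)$. Since $\|\Phi(y)\|\le\|d\|$, density follows. This proves (i).

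With $g(t)=t+1$, for $\eta\in K_0$ we have $\pi(\alpha^n(x))\eta=U_g^n\pi(x)\eta\to F(x)\eta$ weakly. Taking $\eta=\xi$ and using minimality, we see that $K_0$ lies in the space of $\pi_\psi$. Moreover, $\Phi(x)$ restricts to $F(x)$ on $K_0$. By the density just proved, $K_0$ is invariant under $D_\psi$, and the restriction of $D_\psi$ to $K_0$ has the same commutant as $F(\Afr_0)=P_0\Cc P_0$. This restriction is the GNS representation of $\hat\psi$ on $D_\psi$. Now (ii) follows from the proof of Theorem~\ref{thm:extreme}.
\end{proof}

The assumption $D_\psi\subseteq\pi_\psi(\Afr)$ can fail, so the answer to \cite[Question~5.3.4]{DKW} is negative.

\begin{example}
Let $A=C(\{0,1\})$, and let $\psi$ be given by the measure $\frac12(\mu_{1/3}+\mu_{2/3})$ on $\{0,1\}^\Nats$, where $\mu_t$ is the Bernoulli product measure of mean $t$. Then $\pi_\psi(\Afr)=C(\{0,1\}^\Nats)$. Let $p\in A$ be the coordinate function. By the law of large numbers, $\Phi(\lambda_1(p))$ equals $t$ almost everywhere for $\mu_t$, when $t=\frac13$ and when $t=\frac23$. Both measures have full support, so no continuous function has this property.
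\end{example}

\section{The convex sets of invariant states}
\label{sec:convex}

In this section $A\ne\Cpx$, and $X(A)$ and $\Dc(A)$ refer to any of the three kinds. The proofs exploit the fact that the representations in a chain can be altered one at a time.

Choose a self-adjoint $b\in A$ and states $\phi_0,\phi_1$ with $\phi_0(b)=0$ and $\phi_1(b)=1$. Let $\gamma:A\to B(L)$ be the direct sum of their GNS representations, with cyclic vectors $f_0$ and $f_1$. Put $\Lo=L\ominus\Cpx f_0$, and let $q$ be the projection onto $\Cpx f_1$. For a Hilbert space $G$, we identify $G\otimes L$ with $G\oplus(G\otimes\Lo)$.

For a positive contraction $c$ on $G$, let $R_c$ be the unitary on $G\otimes L$ that acts as
\[
\begin{pmatrix}(1-c)^{1/2}&-c^{1/2}\\ c^{1/2}&(1-c)^{1/2}\end{pmatrix}
\]
on $(G\otimes f_0)\oplus(G\otimes f_1)$ and as the identity on the complement. Put $\gamma_c=R_c^*(1\otimes\gamma(\cdot))R_c$. The compression of $\gamma_c(b)$ to $(G\otimes f_0)\oplus(G\otimes f_1)$ is
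\begin{equation}\label{eq:gadget}
\begin{pmatrix}c&h(c)\\ h(c)&1-c\end{pmatrix},\qquad\text{where }h(c)=(c-c^2)^{1/2}.
\end{equation}
If the spectrum of $c$ lies in $(0,1)$, then $h(c)$ is invertible.

\begin{thm}\label{thm:dense}
The extreme points of $X(A)$ whose minimal chains have $\dim K_0<\infty$ are dense in $X(A)$. Consequently, $\Dc(A)$ is prime and residually finite dimensional.
\end{thm}
\begin{proof}
Take a pointed chain with state $\psi$. We will add summands to it. In the symmetric case, the groups act trivially on these summands. In the ordered case, all the $\theta_{n,p}$ are extended in the same way, and $\theta_n$ stands for $\theta_{n,0}$ in formulas.

We first reduce to the case $\dim K_0<\infty$. Fix finitely many loops. Let $\mathcal V$ consist of $\xi$ and the vectors obtained by applying the right-hand segments of these loops to $\xi$. Let $K_0'$ be spanned by $\xi$ and the vectors $P_0\theta_0(a)v$, where $v\in\mathcal V$ and $a$ occurs in one of the loops. Put $G=K_0\ominus K_0'$. Form a new chain with $K_0'$ at level $0$ and $K_n\oplus(G\otimes(\Lo)^{\otimes(n-1)})$ at level $n\ge1$. Keep $\theta_0$, which acts on the same space as before, and replace $\theta_n$ by $\theta_n\oplus(1\otimes\gamma)$ for $n\ge1$. Each coefficient occurring in our loops acts on $\mathcal V$ as it did before, so the loops have the same values at $\xi$. By Lemma~\ref{lem:loops}(i), we may therefore assume $\dim K_0<\infty$.

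Consider the loops
\[
s=P_0\theta_0(b)P_0,\qquad t=P_0\theta_0(b)P_1\,\theta_1(b)\,P_1\theta_0(b)P_0,
\]
and let $s_0,t_0$ be their values. Let $c_0,c_1$ be self-adjoint operators on $K_0$ with spectra in $(0,1)$. Add the summand $N_n=K_0\otimes L\otimes(\Lo)^{\otimes(n-1)}$ at each level $n\ge1$. Extend $\theta_0$ by $\gamma_{c_0}$ on $N_1$, extend $\theta_1$ by $\gamma_{c_1\otimes q}$ on $N_1\otimes L=N_1\oplus N_2$, and extend the other $\theta_n$ by $1\otimes\gamma$. This does not change the state.

Now replace $\theta_0$ by $R^*\theta_0(\cdot)R$, where $R$ is the rotation by a small angle $\epsilon>0$ on $K_0\oplus(K_0\otimes f_0)$ and is the identity on the complement. As $\epsilon\to0$, the new state tends to $\psi$ in the weak$^*$-topology, uniformly in $c_0$ and $c_1$. By~\eqref{eq:gadget}, the new values of the two loops are
\[
s=(\cos^2\epsilon)\,s_0+(\sin^2\epsilon)\,c_0,\qquad t=(\cos^2\epsilon)\,t_0+(\sin^2\epsilon)\,h(c_0)c_1h(c_0).
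\]
Choose $c_0$ so that $s$ has simple eigenvalues. As $c_1$ varies, $t$ ranges over an open set of self-adjoint matrices, so we may arrange that $t$ has no zero entry in an eigenbasis of $s$. Then $\Dc(A)$ acts irreducibly on $K_0$, and the new state is extreme by Theorem~\ref{thm:statespace}. This proves the density statement, and residual finite dimensionality follows.

Suppose that $I$ and $J$ are nonzero ideals of $\Dc(A)$ with $IJ=0$. Every pure state vanishes on $I$ or on $J$. By density, the same is true of every state, which is absurd. So $\Dc(A)$ is prime.
\end{proof}

The next result may be compared with the theorem of Dykema and K\"ostler~\cite{DK} on which von Neumann algebras occur as tail algebras.

\begin{thm}\label{thm:universal}
Every separable unital $C^*$-algebra $C$ is a quotient of $\Dc(A)$. In particular, $S(C)$ is affinely homeomorphic to a closed face of $X(A)$.
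\end{thm}
\begin{proof}
By Theorem~\ref{thm:statespace}, it suffices to treat plain chains. Let $C\subseteq B(G)$ be generated by self-adjoint elements $c_0,c_1,\ldots$ with spectra in $(0,1)$. Put
\[
K_n=G\otimes(\Lo)^{\otimes n},\qquad\theta_n=\gamma_{c_n\otimes q^{\otimes n}}.
\]
All the coefficients lie in the algebraic tensor product of $C$ and $B(\bigoplus_n(\Lo)^{\otimes n})$. So the representation of $\Dc_{\mathrm q}(A)$ on $K_0=G$ takes values in $C$.

Let $y_n=P_{n+1}\theta_n(b)P_n$. By~\eqref{eq:gadget}, we have $P_n\theta_n(b)P_n=c_n\otimes q^{\otimes n}$ and
\[
y_n^*\big(d\otimes q^{\otimes(n+1)}\big)y_n=h(c_n)\,d\,h(c_n)\otimes q^{\otimes n}\qquad(d\in C).
\]
Hence the loop $y_0^*\cdots y_{n-1}^*\,P_n\theta_n(b)P_n\,y_{n-1}\cdots y_0$ has the value
\[
h(c_0)\cdots h(c_{n-1})\,c_n\,h(c_{n-1})\cdots h(c_0).
\]
Since the $h(c_r)$ are invertible, induction on $n$ shows that every $c_n$ is in the range.
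\end{proof}

\begin{cor}\label{cor:types}
As $A$ ranges over the separable unital $C^*$-algebras other than $\Cpx$,
\begin{enumerate}[(i)]
\item every $X(A)$ is affinely isomorphic to the state space of the full group $C^*$-algebra $C^*(\mathbf F_\infty)$,
\item $X(A)$ and $X(A')$ are affinely homeomorphic if and only if $\Dc(A)$ is isomorphic or anti-isomorphic to $\Dc(A')$,
\item the sets $X(A)$ fall into uncountably many classes under affine homeomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
Each of $\Dc(A)$ and $C^*(\mathbf F_\infty)$ is a quotient of the other. So each of their biduals is isomorphic to a direct summand of the other. By the Schr\"oder--Bernstein argument, applied to central projections, the biduals are isomorphic. Passing to normal states gives (i).

An affine homeomorphism of state spaces is induced by a Jordan $*$-isomorphism~\cite{Ka65}, and a Jordan isomorphism onto a prime complex algebra is multiplicative or antimultiplicative~\cite{H56}. Together with Theorems~\ref{thm:statespace} and~\ref{thm:dense}, this gives (ii).

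For (iii), consider the chain with $K_n=0$ for $n\ge1$ and with $\theta_0$ faithful. It yields a $*$-homomorphism $\Dc(A)\to A$ that is a left inverse of the unital completely positive map $F^u\circ\lambda_1$. So $A$ embeds completely isometrically in $\Dc(A)$. If there were only countably many classes, then by (ii) a countable direct sum of algebras $\Dc(A)$ and their opposites would be a separable $C^*$-algebra containing a completely isometric copy of every three-dimensional operator space. This is impossible, because these spaces form a nonseparable set for the completely bounded Banach--Mazur distance, by the theorem of Junge and Pisier~\cite{JP95}.
\end{proof}

We finish by identifying a property of $A$ that $\QSS(A)$ detects. Recall that $A$ has the \emph{lifting property} if every unital completely positive map from $A$ to a quotient $B/J$ of a unital $C^*$-algebra has a unital completely positive lift to $B$. A unital $C^*$-algebra is \emph{projective} if the same holds for unital $*$-homomorphisms.

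\begin{thm}\label{thm:LP}
Let $A$ be separable. Then $\Dc_{\mathrm q}(A)$ is projective if and only if $A$ has the lifting property. In particular, the compact convex set $\QSS(A)$ determines whether $A$ has this property.
\end{thm}
\begin{proof}
Write $\Dc=\Dc_{\mathrm q}(A)$. We have just seen that the identity of $A$ factors through $\Dc$ by unital completely positive maps. If $\Dc$ is projective, then it factors in the same way through $C^*(\mathbf F_\infty)$. That algebra has the lifting property, by a theorem of Kirchberg (see \cite[\S13.1]{BO}). Hence so does $A$.

Conversely, suppose that $A$ has the lifting property, and let $\kappa:\Dc\to B/J$ be a unital $*$-homomorphism. We may assume that $B$ is separable. We use plain chains of Hilbert modules, with $A$ acting by adjointable operators; the facts about Hilbert modules used below are in Chapters 5 and~6 of~\cite{L95}. In the universal chain, the closures of the spaces $P_n\Cc P_0$ form a chain of countably generated Hilbert $\Dc$-modules. Tensoring along $\kappa$ gives a chain $(E_n,\theta_n)$ of $B/J$-modules, with $E_0=B/J$, in which each loop $z$ has the value $\kappa(z)$.

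We construct a chain $(\tilde E_n,\tilde\theta_n)$ of countably generated $B$-modules whose reduction modulo $J$ contains $(E_n,\theta_n)$ as a direct summand. Let $\tilde E_0=B$. Suppose that $\tilde E_n$ has been constructed and that its reduction is $E_n\oplus G$. By Kasparov's stabilization theorem, $\ell^2(B/J)\cong E_{n+1}\oplus G'$ for some $G'$. Thus the reduction of $M=\tilde E_n\oplus\ell^2(B)$ is $(E_n\oplus E_{n+1})\oplus(G\oplus G')$. On it, consider the unital completely positive map
\[
a\mapsto\theta_n(a)\oplus\phi_0(a)1.
\]
By the noncommutative Tietze theorem, every adjointable operator on the reduction lifts to $M$. So this map has a unital completely positive lift. By the Kasparov--Stinespring theorem, the lift is the compression of a representation $\tilde\theta_n$ on a countably generated module $M\oplus M'$. Put $\tilde E_{n+1}=\ell^2(B)\oplus M'$. Modulo $J$, the compression of $\tilde\theta_n$ to $E_n\oplus E_{n+1}$ is the $*$-homomorphism $\theta_n$, so this submodule is reducing. This completes the induction.

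The value of a loop $z$ in the new chain is an element of $B$ that lifts $\kappa(z)$. Tensoring with a faithful representation of $B$ produces a chain of Hilbert spaces, so evaluation of loops extends to a unital $*$-homomorphism $\Dc\to B$. It is the required lift of $\kappa$.

The last assertion follows from Corollary~\ref{cor:types}(ii), because projectivity passes to the opposite algebra.
\end{proof}

The unital free product $*_1^\infty C([0,1])$ is projective, and every separable unital $C^*$-algebra is a quotient of it. So if $A\ne\Cpx$ is separable and has the lifting property (for instance, if it is nuclear), then Theorems~\ref{thm:universal} and~\ref{thm:LP} show that $\Dc_{\mathrm q}(A)$ and $*_1^\infty C([0,1])$ are retracts of each other. We have not been able to decide whether they are isomorphic.

\begin{ques}
Let $A\ne\Cpx$ be separable with the lifting property. Is $\QSS(A)$ affinely homeomorphic to the state space of $*_1^\infty C([0,1])$?
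\end{ques}

\end{document}
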